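\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,a4wide,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks]{hyperref}

\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\cw{\mathcal W}
\def\cf{\mathcal F}
\newcommand\1[1]{\mathbbm{1}_{#1}}
\newcommand\norm[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Approximation by stable laws in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We bound the distance, uniformly over rectangles, between a centered and
  normalized sum of $n$ i.i.d.\ regularly varying random vectors of $\mathbb R^d$
  and its $\alpha$-stable limit, $1<\alpha<2$. The small jumps need not be
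  negligible and the spectral measure may be singular. Under a second order
  condition, the optimal rate is $(\log d)^{1/\alpha}n^{1/2-1/\alpha}$, so that
  the approximation holds uniformly if and only if $\log d=o(n^{1-\alpha/2})$. The
  same threshold governs linear models with an arbitrary matrix. The proofs rest
  on sharp anti-concentration inequalities for maxima of stable vectors. We give
  applications to c\`adl\`ag processes, to the renewal reward process and to
  confidence bands.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

The purpose of this paper is to find how close a sum of i.i.d.\ regularly varying
processes is to a stable process, and how rich the index set can be before the
approximation breaks down. We begin with the framework. Throughout,
$\alpha\in(1,2)$, $T$ is a finite or countable set and
$\norm{x}=\sup_{t\in T}|x(t)|$. For two processes $U$ and $V$ indexed by $T$, set
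$$
\rho(U,V)=\sup_{g,h}\big|\pr(g\leq U\leq h)-\pr(g\leq V\leq h)\big|\;,
$$
where $g$ and $h$ run over all functions from $T$ to $[-\infty,\infty]$. If $T$ has
$d$ elements, this is the uniform distance over the rectangles of $\mathbb R^d$. In
all cases it dominates the Kolmogorov distance between $\norm{U}$ and $\norm{V}$.

Let $\cw$ be a measurable subset of $[-1,1]^T$ and let $X=RW$, where $R\geq0$ is
integrable and $W$ takes its values in $\cw$. The variables $R$ and $W$ may be
dependent, the basic case being $R=\norm{X}$. Given i.i.d.\ copies $X_i$ of $X$ and
$a_n>0$, define
$$
S_n=a_n^{-1}\sum_{i=1}^n\{X_i-\esp[X]\}\;,\qquad
\mu_n=n\,\pr\big((R/a_n,W)\in\cdot\,\big)\ \text{ on }(0,\infty)\times\cw\;.
$$
Regular variation of $X$ with spectral measure $\nu$, a probability measure on
$\cw$, is the convergence of $\mu_n$ to
$\Lambda(\rmd r,\rmd w)=\alpha r^{-\alpha-1}\rmd r\,\nu(\rmd w)$. The candidate
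limit of $S_n$ is the $\alpha$-stable process
\begin{equation}
  \label{eq:def-Z}
  Z(t)=\int r\,w(t)\,(\mathcal N-\Lambda)(\rmd r,\rmd w)\;,
\end{equation}
where $\mathcal N$ is a Poisson point process with mean measure $\Lambda$.

\citet{roueff:soulier:2015} proved that $S_n$ converges weakly to $Z$ in the space
$\mathcal D$ of c\`adl\`ag functions if $X$ is regularly varying, $\nu$ has no fixed
jump, and the centered sum of the terms with $\norm{X_i}\leq\epsilon a_n$ is
uniformly negligible as $n\to\infty$ and then $\epsilon\to0$. The last assumption
bears on the sums rather than on $X$. It gives no rate, and it may fail when the
index set grows with $n$.

For finite variance, tightness assumptions of this kind were removed by
\citet{cck:2013,cck:2017}: the Gaussian approximation over rectangles remains valid
when $\log d$ grows like a power of $n$. The optimal rate for bounded summands and
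an arbitrary covariance is now known up to a logarithmic factor, see
\citet{cckk:2026} and also \citet{lopes:masini:2026}. We know of no counterpart for
stable limits. The sharp rates of \citet{kuske:keller:2000},
\citet{chen:nourdin:xu:yang:2019} and \citet{li:xu:yang:2023} concern a fixed
dimension, and \citet{paulauskas:2009} recalls early work in Hilbert spaces. In
growing dimension, \citet{hill:2026} approximates maxima of heavy tailed sums by
Fr\'echet type laws, but only in the large deviation range and for $d$ polynomial
in~$n$.

We measure the departure from exact regular variation by
$$
\Delta_n(r)=|\mu_n-\Lambda|\big((r,\infty)\times\cw\big)\;,
$$
where $|\cdot|$ denotes the total variation measure. The following bound is the
central result of the paper.

\begin{theorem}
  \label{theo:main}
  Assume that there exist $K\geq1$ and $b\in(0,1]$ such that the following
  conditions hold.
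  \begin{enumerate}[label={\rm (A-\roman*)}]
  \item\label{item:K} For all $m\geq1$ and $w_1,\dots,w_m\in\cw$,
    $\esp\norm{\sum_{i=1}^m\sigma_iw_i}\leq\sqrt{Km}$, where the $\sigma_i$ are
    independent symmetric signs.
  \item\label{item:b} For all $t\in T$, $\int w(t)^2\,\nu(\rmd w)\geq b$.
  \end{enumerate}
  Then, for all $n\geq1$ and a constant $C$ which depends only on $\alpha$,
  \begin{equation}
    \label{eq:main}
    \rho(S_n,Z)\leq C\,b^{-1-2/\alpha}\,K^{1/\alpha-1/2}
    \int_0^\infty\min\Big\{\Delta_n(r),\sqrt{K\Delta_n(r)}\Big\}\,\rmd r\;.
  \end{equation}
\end{theorem}

\begin{remark}
  If $T$ has $d$ elements, Condition~\ref{item:K} always holds with $K=2\log(2d)$.
  For a Vapnik--Chervonenkis class, $K$ is of the order of its dimension, and for
  paths with bounded $p$-variation, $K$ is a constant; see Section~\ref{sec:applis}.
  Condition~\ref{item:b} involves only the one dimensional margins of $Z$. Nothing
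  is assumed on the dependence between the coordinates.
\end{remark}

To get an explicit rate, take $a_n=n^{1/\alpha}$ and assume the second order
condition
\begin{equation}
  \label{eq:second-order}
  \big|\pr((R,W)\in\cdot\,)-\Lambda\big|\big((r,\infty)\times\cw\big)\leq Br^{-\beta}\;,
  \qquad r\geq1\;,
\end{equation}
for some $B>0$ and $\beta>\alpha$, $\beta\neq2$. Write $\gamma=\min(\beta,2)$.

\begin{theorem}
  \label{theo:optimal}
  Under~\ref{item:K}, \ref{item:b} and~(\ref{eq:second-order}),
  \begin{equation}
    \label{eq:rate}
    \rho(S_n,Z)\leq C\,K^{1/\alpha+1/2-1/\gamma}\,n^{1/\gamma-1/\alpha}\;.
  \end{equation}
  Moreover, let $b\leq1/2$ and $B\geq2^{\beta/\alpha}$, and let $\rho_{n,d}$ be the
  supremum of $\rho(S_n,Z)$ over all $(R,W)$ and $\nu$ with $\cw=[-1,1]^d$ which
  satisfy~\ref{item:b} and~(\ref{eq:second-order}). Then, for all $n\geq1$ and
  $d\geq4$,
  \begin{equation}
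    \label{eq:two-sided}
    c\leq\frac{\rho_{n,d}}
    {\min\{1,(\log d)^{1/\alpha+1/2-1/\gamma}\,n^{1/\gamma-1/\alpha}\}}\leq C\;.
  \end{equation}
  The positive constants $c$ and $C$ depend only on $\alpha,\beta,b,B$. In
  particular, for $\beta>2$ the optimal rate is
  $(\log d)^{1/\alpha}n^{1/2-1/\alpha}$, and $\rho_{n,d}\to0$ if and only if
  $\log d=o(n^{1-\alpha/2})$.
\end{theorem}

\begin{remark}
  In the examples which give the lower bound, $\norm{Z}$ is of order
  $(\log d)^{1-1/\alpha}$, while the jumps larger than a fixed $\epsilon$ contribute
  a tight amount. Thus the approximation holds in a range where the small jumps
  dominate and $\norm{S_n}$ is not even tight. In fixed dimension and under
  regularity conditions on $X$ and $\nu$, \citet{li:xu:yang:2023} obtain the faster
  rate $n^{1-2/\alpha}$. By~(\ref{eq:two-sided}), that rate is lost as soon as $d=4$
  if such conditions are dropped.
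\end{remark}

The main step is to bound the density of a maximum. For $T$ finite and
$y\in\mathbb R^T$, set $M_y(z)=\max_t\{z(t)-y(t)\}$. Let $D$ be the supremum over
$y$ of the essential supremum of the density of $M_y(Z)$. For a Gaussian vector with
unit variances, the corresponding quantity is at most $C\sqrt{\log(2d)}$
\citep{nazarov:2003}. For stable vectors, \citet{byczkowski:samotij:1986} studied
the absolute continuity of the law of a seminorm, and \citet{lifshits:1987} showed
that the density of the norm can be unbounded when $1<\alpha<2$.

\begin{theorem}
  \label{theo:density}
  Let $T$ have $d$ elements and let $Z$ be given by~(\ref{eq:def-Z}).
  \begin{enumerate}[label={\rm (\roman*)}]
  \item\label{item:density-general} If $\nu$ is any finite measure with bounded
    support such that $\int|w(t)|^\alpha\nu(\rmd w)=1$ for all $t$, then
    $D\leq C(\log 2d)^{1/\alpha}$.
  \item\label{item:density-bounded} If $\nu$ is a probability measure on $\cw$ and
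    \ref{item:K} and~\ref{item:b} hold, then
    $D\leq Cb^{-1-2/\alpha}K^{1/\alpha-1/2}$.
  \end{enumerate}
  The constant $C$ depends only on $\alpha$. The powers of $\log 2d$ and of $K$
  cannot be lowered.
\end{theorem}

Condition~\ref{item:b} makes each coordinate of $Z$ comparable to the radial part.
This excludes, for instance, a large number of independent coordinates. Our last
theorem covers such cases for linear models, under conditions on each coordinate
separately.

\begin{theorem}
  \label{theo:linear}
  Let $(\xi,\zeta),(\xi_1,\zeta_1),(\xi_2,\zeta_2),\dots$ be i.i.d.\ pairs of
  centered real random variables such that $\zeta$ is nondegenerate
  $\alpha$-stable and $\esp[\rme^{|\xi-\zeta|/B}]\leq2$. Let $(a_{ti})$ be a
  $d\times N$ matrix such that
  \begin{equation}
    \label{eq:rows}
    \sum_{i=1}^N|a_{ti}|^\alpha=1\quad\text{for all }t\;,\qquad
    \max_{t,i}|a_{ti}|\leq n^{-1/\alpha}\;,
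  \end{equation}
  where $n\geq\log 2d$. Set $S(t)=\sum_ia_{ti}\xi_i$ and $Z(t)=\sum_ia_{ti}\zeta_i$.
  Then, for a constant $C$ which depends only on $B$ and on the law of $\zeta$,
  \begin{align}
    \label{eq:linear-mean}
    \sup_y\big|\esp[M_y(S)]-\esp[M_y(Z)]\big|&\leq C(\log 2d)^{1/\alpha}n^{1-2/\alpha}\;,\\
    \label{eq:linear-rho}
    \rho(S,Z)&\leq C(\log 2d)^{1/\alpha}n^{1/2-1/\alpha}\;.
  \end{align}
  The order of~(\ref{eq:linear-mean}) is optimal in both $n$ and $d$. The condition
  $\log d=o(n^{1-\alpha/2})$, under which $\rho(S,Z)\to0$, cannot be weakened.
\end{theorem}

\begin{remark}
  Condition~(\ref{eq:rows}) holds for the normalized sum of $n$ i.i.d.\ copies of a
  factor vector $A(\xi_1,\dots,\xi_q)'$, for any $q$ and any matrix $A$ whose rows
  have unit $\ell^\alpha$ norm. The tails of $\zeta$ are
  $c_\pm x^{-\alpha}+O(x^{-2\alpha})$. A comparison of quantile functions thus
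  provides the required coupling whenever
  $\pr(\pm\xi>x)=c_\pm x^{-\alpha}+O(x^{-\alpha-1})$, provided that a tail with
  $c_\pm=0$ decays exponentially. Centered Pareto and Student variables are
  examples.
\end{remark}

We close this section with the limitations of these results and the origin of the
methods. Condition~(\ref{eq:second-order}) is stated in total variation and is
stronger than regular variation. Optimality is meant in the worst case over the
stated classes, and the examples which determine the threshold are totally skewed.
In Theorem~\ref{theo:linear} the threshold is sharp, but we do not know whether the
rate~(\ref{eq:linear-rho}) is.

The scheme of smoothing and anti-concentration is that of \citet{cck:2013} and
\citet{harsha:klivans:meka:2012}. The Lindeberg method with a smoothed maximum is
taken from \citet{chatterjee:2005}. Moving in the direction of the active constraint
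is the idea of \citet{nazarov:2003}, and perturbing the sizes of the jumps is a
classical device, see \citet{davydov:lifshits:smorodina:1998}. To our knowledge, the
two iterations over the size of the jumps, in Sections~\ref{sec:density-bounded}
and~\ref{sec:small-values}, are new. They are what yields the sharp exponents.

Section~\ref{sec:proofs} contains the proofs and Section~\ref{sec:applis} the
applications. Two maximal inequalities are gathered in the appendix.

\section{Some results on maxima and proof of the main results}
\label{sec:proofs}

In this section $T$ is finite with $d$ elements. The positive constants $c$ and $C$
may change from line to line and depend on the same parameters as in the theorem
being proved.

\subsection{The density of the maximum: the general case}
\label{sec:density-general}

Write $M=M_y$ and let $\tau(z)$ be the first index at which the maximum $M(z)$ is
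attained. For fixed $z$ and $w$, the function $s\mapsto M(z+sw)$ is convex and
piecewise linear. Its derivative equals $w(\tau(z+sw))$ except at finitely many
points. Let $(r_i,w_i)$ be the points of $\mathcal N$. The Mecke formula
\citep[Theorem~4.1]{last:penrose:2018} gives
\begin{equation}
  \label{eq:mecke}
  \esp\sum_iF(Z,r_i,w_i)=\int\esp[F(Z+sw,s,w)]\,\Lambda(\rmd s,\rmd w)
\end{equation}
for every measurable $F$ which is nonnegative or makes either side absolutely
convergent.

In both parts of Theorem~\ref{theo:density}, each $Z(t)$ has a bounded density. The
density of $M(Z)$ is at most the sum of the densities of the $Z(t)-y(t)$, so
$D<\infty$. Since $y$ can be translated, $D$ is the supremum of
$\esp[\varphi(M_y(Z))]$ over all $y$ and all $C^1$ probability densities $\varphi$
supported in any prescribed compact interval of positive length. Let $\mathcal N_1$
be obtained by keeping each point of $\mathcal N$ independently with probability
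$1/2$.

\begin{lemma}
  \label{lem:half}
  If the event $\Omega_0$ depends only on $\mathcal N_1$ and $\pr(\Omega_0)\leq1/8$,
  then $\esp[\varphi(M(Z))\1{\Omega_0}]\leq D/4$ for every probability density
  $\varphi$.
\end{lemma}

\begin{proof}
  We have $Z=Z_1+Z_2$, where $Z_1$ is a function of $\mathcal N_1$ and $Z_2$ is
  independent of $\mathcal N_1$ and distributed as $2^{-1/\alpha}Z$. Given
  $\mathcal N_1$, the density of $M_y(Z)=M_{y-Z_1}(Z_2)$ is therefore at most $2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:density}~\ref{item:density-general}]
  Let $m=16\log(8d)$ and $r=m^{-1/\alpha}$. Define
  $\psi(x)=\mathrm{sign}(x)\min(x^2,1)$ and $\chi(x)=\alpha\psi(x)-x\psi'(x)$. The
  function $\chi$ is odd, $|\chi(x)|\leq2\min(x^2,1)$, and
  $\int_0^\infty\chi(x)x^{-\alpha-1}\rmd x=0$.

  Let $\varphi$ be a $C^1$ probability density with compact support and distribution
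  function $G$. Fix $z$ and $w$, set $M_s=M(z+sw)$, let $M_s'$ be its right
  derivative and let $x_s=sM_s'/r$. The function
  $s\mapsto G(M_s)\psi(x_s)s^{-\alpha}$ tends to $0$ at $0$ and at $\infty$. Its
  jumps are nonnegative, because $M_s'$ and $\psi$ are nondecreasing. Hence the
  integral of its derivative is nonpositive, that is,
  $$
  r\int_0^\infty\varphi(M_s)\,x_s\psi(x_s)\,s^{-\alpha-1}\rmd s
  \leq\int_0^\infty G(M_s)\,\chi(x_s)\,s^{-\alpha-1}\rmd s\;.
  $$
  Integrate $z$ with respect to the law of $Z$ and $w$ with respect to $\nu$, and
  apply~(\ref{eq:mecke}). Let $n(t)$ be the number of points of $\mathcal N_1$ such
  that $r_i|w_i(t)|>r$. Since $x\psi(x)\geq\1{\{|x|>1\}}$ and $0\leq G\leq1$, we get
  $$
  r\,\esp\Big[\varphi(M(Z))\min_tn(t)\Big]
  \leq\esp\max_t\Big|\sum_i\chi\big(r_iw_i(t)/r\big)\Big|\;.
  $$
  For each $t$ we have $\Lambda(\{(s,w):s|w(t)|>rx\})=mx^{-\alpha}$. Each sum on the
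  right is thus a centered Poisson integral with jumps bounded by $2$ and variance
  at most $Cm$. By Lemma~\ref{lem:bernstein}, the right-hand side is at most $Cm$.

  The variable $n(t)$ is Poisson with mean $m/2$, so the event
  $\Omega_0=\{\min_tn(t)<m/4\}$ has probability at most $d\rme^{-m/16}=1/8$.
  Lemma~\ref{lem:half} yields $\esp[\varphi(M(Z))]\leq C/r+D/4$. Hence $D\leq C/r$.
\end{proof}

\subsection{The density of the maximum: bounded spectral functions}
\label{sec:density-bounded}

We now work under the assumptions of
Theorem~\ref{theo:density}~\ref{item:density-bounded} and study the effect of one
additional jump. Let $q$ be a $C^\infty$ probability density supported in
$[1/2,1]$. Let $\theta$ have density $q$ and $W^*$ have law $\nu$, with
$\theta,W^*,Z$ independent. Set $M_r=M(Z+r\theta W^*)$. Its right derivative $M_r'$
is nondecreasing in $r$ and $|M_r'|\leq1$. Conditioning on $\theta W^*$ shows that
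$M_r$ has a density bounded by $D$. For $\varphi$ continuous with compact support,
define
$$
J(r,\varphi)=\esp[\varphi(M_r)M_r']\;,\qquad
I(r,\varphi)=\esp[\varphi(M_r)(M_r')^2]\;.
$$

\begin{lemma}
  \label{lem:IJ}
  For $r>0$, $I(r,\varphi)$ is continuous and $J(r,\varphi)$ is differentiable in
  $r$, with
  \begin{equation}
    \label{eq:J}
    |J(r,\varphi)|\leq Cr^{\alpha/2-1}\|\varphi\|_1\;,\qquad
    |\partial_rJ(r,\varphi)|\leq Cr^{\alpha/2-2}\|\varphi\|_1\;.
  \end{equation}
  Moreover there is a function $k_r$ supported in $[r/2,r]$, with
  $0\leq k_r\leq Cr^\alpha$ and $\int k_r(s)\alpha s^{-\alpha-1}\rmd s\geq1/4$, such
  that
  \begin{equation}
    \label{eq:I}
    I(r,\varphi)=\esp\Big[\varphi(M(Z))\sum_ik_r(r_i)\,w_i(\tau(Z))^2\Big]\;.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $G(x)=\int_{-\infty}^x\varphi$. The function
  $$
  r\mapsto\esp[G(M_r)]=\int r^{-1}q(s/r)\,\esp[G(M(Z+sW^*))]\,\rmd s
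  $$
  is smooth, and its derivative is $J(r,\varphi)$ by dominated convergence. For
  $j=1,2$, put $h(s)=\alpha^{-1}s^{\alpha+1}\partial_r^j\{r^{-1}q(s/r)\}$.
  By~(\ref{eq:mecke}), the $j$-th derivative equals $\esp[G(M(Z))\sum_ih(r_i)]$. The
  function $h$ is supported in $[r/2,r]$, is bounded by $Cr^{\alpha-j}$ and has
  integral $0$ under $\Lambda$. So $\sum_ih(r_i)$ is centered with standard
  deviation at most $Cr^{\alpha/2-j}$. Since $|G|\leq\|\varphi\|_1$, this
  proves~(\ref{eq:J}).

  Next, $M_r'=\theta W^*(\tau(Z+r\theta W^*))$ almost surely, so
  $$
  I(r,\varphi)=\int(s/r)^2r^{-1}q(s/r)\,
  \esp\big[\varphi(M(Z+sW^*))\,W^*(\tau(Z+sW^*))^2\big]\,\rmd s\;.
  $$
  This is continuous in $r$. By~(\ref{eq:mecke}) it has the form~(\ref{eq:I}), with
  $k_r(s)=\alpha^{-1}s^{\alpha+1}(s/r)^2r^{-1}q(s/r)$. The integral of $k_r$ is
  $\esp[\theta^2]\geq1/4$.
\end{proof}

The next lemma allows us to double the size of the jump, and to spread the test
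function to the right, at a small cost.

\begin{lemma}
  \label{lem:two-moves}
  Let $\varphi$ and $\tilde\varphi$ be $C^1$ probability densities supported in
  $[-L,L]$. Then
  \begin{equation}
    \label{eq:move-r}
    I(r,\varphi)\leq I(2r,\varphi)+3rD\|\varphi'\|_1+Cr^{\alpha/2-1}\;.
  \end{equation}
  If $\varphi$ is stochastically smaller than $\tilde\varphi$, then
  \begin{equation}
    \label{eq:move-phi}
    I(r,\varphi)\leq I(r,\tilde\varphi)+CLr^{\alpha/2-2}\;.
  \end{equation}
\end{lemma}

\begin{proof}
  The function $p(x)=x^2+2x$ is increasing and bounded by $3$ in absolute value on
  $[-1,1]$. Hence $s\mapsto\varphi(M_s)p(M_s')$ has nonnegative jumps, and between
  jumps its derivative is at least $-3|\varphi'(M_s)|$. Integrating over $[r,2r]$
  and taking expectations gives
  $$
  I(2r,\varphi)+2J(2r,\varphi)-I(r,\varphi)-2J(r,\varphi)\geq-3rD\|\varphi'\|_1\;.
  $$
  Together with~(\ref{eq:J}), this is~(\ref{eq:move-r}).

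  Let $\chi(x)=\int_{-\infty}^x(\varphi-\tilde\varphi)$. It is nonnegative, has
  compact support, and $\|\chi\|_1\leq2L$. The function $s\mapsto\chi(M_s)M_s'$ has
  nonnegative jumps, so $J(r',\chi)-J(r,\chi)\geq\int_r^{r'}I(s,\chi')\,\rmd s$ for
  $r'>r$. Letting $r'\downarrow r$ gives
  $I(r,\varphi)-I(r,\tilde\varphi)\leq\partial_rJ(r,\chi)$,
  and~(\ref{eq:move-phi}) follows from~(\ref{eq:J}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:density}~\ref{item:density-bounded}]
  Let $r>0$ and $\lambda\geq1$, to be chosen below, and let $\varphi$ be a $C^1$
  probability density supported in $[-r,0]$. Put $\kappa=(2-\alpha)/4$ and, for
  $j\geq0$,
  $$
  s_j=2^jr\;,\qquad L_j=\lambda2^{\kappa j}s_j\;,\qquad
  \varphi_j(x)=L_j^{-1}q(x/L_j)\;.
  $$
  With $\varphi_{-1}=\varphi$, the densities $\varphi_j$ are stochastically
  increasing. Apply~(\ref{eq:move-phi}) and then~(\ref{eq:move-r}). Since
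  $\|\varphi_j'\|_1=C/L_j$ and $s_j\leq L_j$,
  \begin{align*}
    I(s_j,\varphi_{j-1})&\leq I(s_{j+1},\varphi_j)+CL_js_j^{\alpha/2-2}+CDs_j/L_j\\
    &=I(s_{j+1},\varphi_j)+C2^{-\kappa j}\big(\lambda r^{\alpha/2-1}+D/\lambda\big)\;.
  \end{align*}
  As $I(s_{j+1},\varphi_j)\leq C/L_j\to0$, summation over $j$ yields
  \begin{equation}
    \label{eq:I-bound}
    I(r,\varphi)\leq C\big(\lambda r^{\alpha/2-1}+D/\lambda\big)\;.
  \end{equation}

  It remains to bound $I(r,\varphi)$ from below. Let $U(t)=\sum k_r(r_i)w_i(t)^2$,
  where the sum runs over the points of $\mathcal N_1$. By~\ref{item:b},
  $\esp[U(t)]\geq b/8$. The mean number of points with $r_i\in[r/2,r]$ is at most
  $Cr^{-\alpha}$. Symmetrization (as in Lemma~\ref{lem:maximal}), the contraction
  principle \citep[Theorem~4.12]{ledoux:talagrand:1991} and~\ref{item:K} therefore
  give
  $$
  \esp\norm{U-\esp[U]}\leq Cr^\alpha\sqrt{Kr^{-\alpha}}=C\sqrt{Kr^\alpha}\;.
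  $$
  Choose $r^\alpha=cb^2/K$ with $c$ small. By Markov's inequality, the event
  $\Omega_0=\{\min_tU(t)<b/16\}$ then has probability at most $1/8$.
  By~(\ref{eq:I}) and Lemma~\ref{lem:half},
  $$
  \esp[\varphi(M(Z))]\leq16\,b^{-1}I(r,\varphi)+D/4\;.
  $$
  Insert~(\ref{eq:I-bound}) with $\lambda$ a large multiple of $1/b$, and take the
  supremum over $y$ and $\varphi$. This gives $D\leq Cb^{-2}r^{\alpha/2-1}+D/2$,
  which is the claim.
\end{proof}

The sharpness of the two bounds is shown in Sections~\ref{sec:proof-optimal}
and~\ref{sec:proof-linear}.

\subsection{Proof of Theorem~\ref{theo:main}}

By monotone convergence we may assume that $T$ is finite. Replace $T$ by
$T\times\{-1,1\}$ and each function $x$ by $(t,\sigma)\mapsto\sigma x(t)$. This
changes neither the norms nor $K$ nor $b$. It is then enough to bound
$\sup_y|\pr(S_n\leq y)-\pr(Z\leq y)|$, and in this subsection $\rho$ denotes this
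one-sided distance. Define $Q_U(\epsilon)=\sup_y\pr(0<M_y(U)\leq\epsilon)$.

\begin{lemma}
  \label{lem:smoothing}
  Let $U$ be independent of $V$ and independent of $V'$. Assume that
  $Q_{U+V'}(\epsilon)\leq A\epsilon+\eta$ for all $\epsilon\geq0$. Then
  $$
  \rho(U+V,U+V')\leq18A\big(\esp\norm{V}+\esp\norm{V'}\big)+4\eta\;.
  $$
\end{lemma}

\begin{proof}
  Let $s=2\esp\norm{V'}$, so that $\pr(\norm{V'}\leq s)\geq1/2$. If
  $0<M_y(U)\leq\epsilon$ and $\norm{V'}\leq s$, then $-s<M_y(U+V')\leq\epsilon+s$.
  By independence, $Q_U(\epsilon)\leq2A(\epsilon+2s)+2\eta$. Conditioning on $V$
  gives $\rho(U+V,U)\leq\esp[Q_U(\norm{V})]$, and the same holds for $V'$. Add the
  two bounds.
\end{proof}

Replacing $R$ by $R/a_n$, we assume that $a_n=1$. For a measure $\mu$ on
$(0,\infty)\times\cw$, let $Z_\mu$ be the compensated Poisson
integral~(\ref{eq:def-Z}) with $\mu$ in place of $\Lambda$, and set
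\begin{equation}
  \label{eq:H}
  H(\mu)=\int_0^\infty\omega\Big(\mu\big((r,\infty)\times\cw\big)\Big)\,\rmd r\;,\qquad
  \omega(x)=\min\{x,\sqrt{Kx}\}\;.
\end{equation}
The function $\omega$ is concave, nondecreasing and subadditive, and
$H(u\Lambda)=Cu^{1/\alpha}K^{1-1/\alpha}$ for $u>0$. The integral in~(\ref{eq:main})
is $\epsilon_n=H(|\mu_n-\Lambda|)$.

For $r\leq(2n)^{-1/\alpha}$ we have $\Delta_n(r)\geq r^{-\alpha}-n\geq n$. Hence
$\epsilon_n\geq(2n)^{-1/\alpha}\omega(n)$. If $K>n$, this makes~(\ref{eq:main})
trivial. We thus assume that $K\leq n$, in which case
\begin{equation}
  \label{eq:eps-lower}
  \epsilon_n\geq\tfrac12\sqrt K\,n^{1/2-1/\alpha}\;.
\end{equation}
Let $A=Cb^{-1-2/\alpha}K^{1/\alpha-1/2}\geq1$ be the bound of
Theorem~\ref{theo:density}~\ref{item:density-bounded}, so that
$Q_Z(\epsilon)\leq A\epsilon$.

\medskip\noindent\emph{Step 1: a Poisson number of terms.} Let $U,V,V'$ be
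independent and distributed as $Z_\mu$ for $\mu=\mu_n\wedge\Lambda$,
$(\mu_n-\Lambda)_+$ and $(\Lambda-\mu_n)_+$, respectively. Then $U+V$ has the law of
$Z_{\mu_n}$ and $U+V'$ has the law of $Z$. By Lemma~\ref{lem:maximal},
$\esp\norm{V}+\esp\norm{V'}\leq4\epsilon_n$. Lemma~\ref{lem:smoothing} gives
$\rho(Z_{\mu_n},Z)\leq CA\epsilon_n$.

\medskip\noindent\emph{Step 2: a fixed number of terms.} Let $N$ be a Poisson
variable with mean $n$, independent of the $X_i$. Then $Z_{\mu_n}$ has the law of
$\sum_{i\leq N}X_i-n\esp[X]$. Put $k=\lceil n^{\alpha/2}\rceil\leq n$, $m=n-k$,
$N'=\max(N,m)$ and $S'=\sum_{i\leq N'}X_i-n\esp[X]$. By~(\ref{eq:eps-lower}),
$$
\pr(N<m)\leq\rme^{-k^2/(2n)}\leq\rme^{-n^{\alpha-1}/2}\leq C\epsilon_n\;.
$$
Therefore $\rho(S',Z)\leq CA\epsilon_n$ and
$Q_{S'}(\epsilon)\leq A\epsilon+CA\epsilon_n$. Now write $S_n=U+V$ and $S'=U+V'$,
where
$$
U=\sum_{i\leq m}\{X_i-\esp[X]\}\;,\qquad
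V'=\sum_{m<i\leq N'}\{X_i-\esp[X]\}+(N'-n)\esp[X]\;.
$$
The pair $(V,V')$ is independent of $U$. We have $\esp|N'-n|\leq\sqrt n$ and
$\esp[N'-m]\leq2k$. By Lemma~\ref{lem:maximal} and Jensen's inequality,
$$
\esp\norm{V}+\esp\norm{V'}\leq4H(2k\mu_n/n)+\sqrt n\,\esp[R]\;.
$$
Since $\mu_n\leq\Lambda+|\mu_n-\Lambda|$, the first term is at most
$C(k/n)^{1/\alpha}K^{1-1/\alpha}+8\epsilon_n$. This is at most $C\epsilon_n$
by~(\ref{eq:eps-lower}), because $1-1/\alpha<1/2$. For $r\geq n^{-1/\alpha}$ we have
$\Delta_n(r)\leq2n$, and so $\Delta_n(r)\leq\sqrt{2n}\,\omega(\Delta_n(r))$. Hence
$$
n\,\esp[R]\leq n^{1-1/\alpha}+\int_{n^{-1/\alpha}}^\infty\{r^{-\alpha}+\Delta_n(r)\}\,\rmd r
\leq Cn^{1-1/\alpha}+\sqrt{2n}\,\epsilon_n\leq C\sqrt n\,\epsilon_n\;.
$$
Lemma~\ref{lem:smoothing} now gives $\rho(S_n,S')\leq CA\epsilon_n$, and the theorem
follows. \qed

\subsection{Proof of Theorem~\ref{theo:optimal}}
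\label{sec:proof-optimal}

\emph{Upper bound.} We may assume that $K\leq n$, since otherwise the right-hand
side of~(\ref{eq:rate}) is at least $C$. Let $\Delta(r)$ be the left-hand side
of~(\ref{eq:second-order}). Then $\Delta_n(r)=n\Delta(n^{1/\alpha}r)$, and
$\Delta(r)\leq2r^{-\alpha}$ for $r\leq1$. The integral in~(\ref{eq:main}) is thus at
most
$$
n^{-1/\alpha}\Big\{C\sqrt{nK}+\int_1^\infty\omega(nBr^{-\beta})\,\rmd r\Big\}
\leq Cn^{1/\gamma-1/\alpha}K^{1-1/\gamma}\;.
$$
This proves~(\ref{eq:rate}), and the upper bound in~(\ref{eq:two-sided}) follows
with $K=2\log(2d)$.

\medskip\noindent\emph{Lower bound.} Let $k=\min(n,\lfloor\log_4d\rfloor)$. Since
coordinates may be repeated, we can take $T=\{-1,1\}^k\times\{-1,1\}^k$. For
$1\leq\ell\leq k$ and $\sigma=\pm1$, define
$$
w_{\ell,\sigma}(t,t')=-\1{\{t_\ell=\sigma\}}\;,\qquad
v_{\ell,\sigma}(t,t')=\sigma t'_\ell\;.
$$
Let $\nu$ be uniform on the $w_{\ell,\sigma}$, so that~\ref{item:b} holds with
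$b=1/2$. Let $\zeta_{\ell,\sigma}$ be i.i.d.\ centered stable variables with L\'evy
measure $\alpha r^{-\alpha-1}\rmd r$ on $(0,\infty)$. Then $\max Z$ has the law of
$$
-(2k)^{-1/\alpha}\sum_{\ell=1}^k\min(\zeta_{\ell,1},\zeta_{\ell,-1})\;.
$$
Each minimum has a right tail of order $x^{-2\alpha}$ and a left tail which decays
at least exponentially. It therefore has a finite variance. By Chebyshev's
inequality, there is an interval $J=(u,u+L]$ with
\begin{equation}
  \label{eq:spread}
  L=Ck^{1/2-1/\alpha}\;,\qquad\pr(\max Z\in J)\geq7/8\;.
\end{equation}
Since $K=2\log(2\cdot4^k)$ is admissible, this proves that the power of $K$ in
Theorem~\ref{theo:density}~\ref{item:density-bounded} is sharp.

We compare two models with this spectral measure. In both, with probability $1/2$,
the pair $(R,W)$ is drawn from the restriction of $2\Lambda$ to $r>2^{1/\alpha}$.
Otherwise, $R=0$ in the first model, whereas in the second model $W$ is uniform on
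the $v_{\ell,\sigma}$ and independent of $R$, with $\pr(R>r)=r^{-\beta}$ for
$r\geq1$. Both models satisfy~(\ref{eq:second-order}) and have the same mean. Denote
their normalized sums by $S_n^{(1)}$ and $S_n^{(2)}$. Couple them in the obvious
way, and let $I$ be the set of indices at which the second alternative occurs. Then
$\max S_n^{(1)}=M_1$ and $\max S_n^{(2)}=M_1+M_2$, where
$$
M_2=n^{-1/\alpha}\sum_{\ell=1}^k\Big|\sum_{i\in I:\,\ell_i=\ell}\sigma_iR_i\Big|\;,
$$
and $M_1$ and $M_2$ are independent given $I$.

Condition on $I$, with $|I|\geq n/2$. By the Paley--Zygmund inequality, a given
inner sum has $j\geq n/(4k)$ terms with probability at least $c$. Given this, the
Euclidean norm of its coefficients $R_i$ is at least $j^{1/\gamma}$ with probability
at least $1/2$: use $R_i\geq1$ if $\gamma=2$, and the largest $R_i$ if
$\gamma=\beta$. The Paley--Zygmund inequality for the signs then shows that the
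inner sum exceeds $c(n/k)^{1/\gamma}$ in absolute value with probability at least
$c$. The proportion of indices $\ell$ with this property has mean at least $c$, so
it is at least $c/2$ with probability at least $c/2$. Consequently,
$$
\pr(M_2\geq s\mid I)\geq c\quad\text{on }\{|I|\geq n/2\}\;,\qquad\text{where }
s=c\,n^{1/\gamma-1/\alpha}k^{1-1/\gamma}\;.
$$

If $\rho(S_n^{(1)},Z)>1/16$, there is nothing to prove. Otherwise
$\pr(M_1\in J)\geq3/4$ by~(\ref{eq:spread}). As $\pr(|I|\geq n/2)\geq1/2$, we obtain
$\pr(M_1\in J,\,M_2\geq s)\geq c$. Since $M_2\geq0$,
$$
(L+s)\,\rho(S_n^{(1)},S_n^{(2)})\geq\int_u^{u+L+s}\pr(M_1\leq x<M_1+M_2)\,\rmd x\geq cs\;.
$$
By the triangle inequality, one of the two models satisfies
$\rho(S_n,Z)\geq c\min(1,s/L)$. Finally
$s/L=c\,k^{1/\alpha+1/2-1/\gamma}n^{1/\gamma-1/\alpha}$, which is at least $c$ when
$k=n$. \qed

\subsection{The effect of the small values on an expected maximum}
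\label{sec:small-values}

We turn to the setting of Theorem~\ref{theo:linear}, assuming only
$\sum_i|a_{ti}|^\alpha\leq1$ in~(\ref{eq:rows}). Put $\delta=n^{-1/\alpha}$ and
$K=\log2d\leq n$, so that $\sum_ia_{ti}^2\leq n\delta^2$. Fix $y$ and let
$f(x)=\max_t\{\sum_ia_{ti}x_i-y(t)\}$. For an integrable real random variable $U$,
write $\cf(U)=\esp[f(U_1,\dots,U_N)]$, where the $U_i$ are i.i.d.\ copies of $U$.
The functional $\cf$ is convex in $U$. Let $s_*$ be the largest power of $2$ not
exceeding $(n/K)^{1/\alpha}$, and set $\Gamma=\delta Ks_*^{\alpha-1}$. Then
\begin{equation}
  \label{eq:Gamma}
  \Gamma\leq K^{1/\alpha}n^{1-2/\alpha}\;,\qquad
  \delta\sqrt{nK}\leq2\delta Ks_*^{\alpha/2}\;.
\end{equation}
Below, $s$ runs over $\{1,2,4,\dots,s_*\}$. Define
$$
E_s=\{|\zeta|\leq s\}\;,\quad p_s=\pr(E_s)\;,\quad m_s=\esp[\zeta\mid E_s]\;,\quad
u_s=\esp[(\zeta-m_s)^2\1{E_s}]\;.
$$
We have $p_s\geq c$, $1-p_s\leq Cs^{-\alpha}$, $|m_s|\leq C$ and
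$cs^{2-\alpha}\leq u_s\leq Cs^{2-\alpha}$. Call $U$ \emph{$s$-local} if
$\esp[U]=0$ and $U=\zeta$ outside $E_s$. In that case $\bar U=(U-m_s)\1{E_s}$ is
centered.

\begin{lemma}
  \label{lem:lindeberg}
  Let $U$ and $V$ be $s$-local and let $\lambda>0$. If
  $\esp[\bar U^2\rme^{\lambda|\bar U|}]\leq\esp[\bar V^2(1-\lambda|\bar V|)]$, then
  $\cf(U)\leq\cf(V)+2\delta K/\lambda$.
\end{lemma}

\begin{proof}
  Let $\eta=\lambda/(2\delta)$ and
  $f_\eta(x)=\eta^{-1}\log\sum_t\exp(\eta\{\sum_ia_{ti}x_i-y(t)\})$, so that
  $f\leq f_\eta\leq f+K/\eta$. Let $g$ be $f_\eta$ seen as a function of $x_i$
  alone. Then $g''/\eta$ and $g'''/\eta^2$ are the variance and the third central
  moment of $t\mapsto a_{ti}$ under a probability measure on $T$. Hence
  $|g'''|\leq\lambda g''$, and $g''(m_s+x)$ lies between
  $g''(m_s)\rme^{-\lambda|x|}$ and $g''(m_s)\rme^{\lambda|x|}$. By Taylor's formula,
  $$
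  \esp[g(U)-g(V)]=\esp[g(m_s+\bar U)-g(m_s+\bar V)]
  \leq\tfrac12g''(m_s)\,\esp\big[\bar U^2\rme^{\lambda|\bar U|}-\bar V^2(1-\lambda|\bar V|)\big]\leq0\;.
  $$
  It remains to replace the $N$ variables one at a time.
\end{proof}

Let $G$ be a standard Gaussian variable independent of $(\xi,\zeta)$. For $u\geq0$,
let $\zeta_{s,u}$ be equal to $\zeta$ outside $E_s$ and to $m_s+\sqrt{u/p_s}\,G$ on
$E_s$. Define $\Phi_s(u)=\cf(\zeta_{s,u})$. This is a nondecreasing convex function
of $\sqrt u$. Thus, with $\Phi_s'$ the right derivative, $\sqrt u\,\Phi_s'(u)$ is
nonnegative and nondecreasing. By Jensen's inequality, $\Phi_s(0)\leq\cf(\zeta)$.

The next proposition says that the small values act on the expected maximum in
proportion to their variance. A direct bound would only give the standard deviation.

\begin{proposition}
  \label{prop:small}
  For each $L\geq1$ there is a constant $C_L$ such that, for all $s\leq s_*$,
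  $$
  \Phi_s(Lu_s)\leq\cf(\zeta)+C_L\,\Gamma s^{2-\alpha}\;.
  $$
\end{proposition}

\begin{proof}
  Constants without the subscript $L$ do not depend on $L$. Let $s<s_*$ and
  $u\leq3Lu_s$. The variable $U=\zeta_{s,u}$ is $2s$-local, and at that scale
  $\esp[\bar U^2]=u+u_{2s}-u_s$. Denote this number by $v(u)$, and note that
  $v(u)\geq u$. The law of $\bar U$ is a mixture of a law supported in $[-Cs,Cs]$
  and of a Gaussian law whose mean and standard deviation are bounded by $C_Ls$.
  Hence $\esp[|\bar U|^3\rme^{|\bar U|/s}]\leq C_Ls\,\esp[\bar U^2]$. The same bound
  holds for $U=\zeta_{2s,u'}$ with $u'\leq2v(u)$. Apply Lemma~\ref{lem:lindeberg} at
  scale $2s$, in both directions, with $\lambda=c_L\epsilon/s$. For
  $0<\epsilon\leq1/2$, this gives
  \begin{equation}
    \label{eq:sandwich}
    \Phi_{2s}\big((1-\epsilon)v(u)\big)-C_L\frac{\delta Ks}{\epsilon}
    \leq\Phi_s(u)\leq
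    \Phi_{2s}\big((1+\epsilon)v(u)\big)+C_L\frac{\delta Ks}{\epsilon}\;.
  \end{equation}

  Now let $u_s\leq u\leq2Lu_s$ and $0<\kappa\leq1/2$. Put
  $$
  u^-=(1-\kappa^2)v(u)\;,\qquad u^+=(1+\kappa^2)\{v(u)+\kappa u\}\;.
  $$
  Since $u\leq v(u)\leq Cu$, we have $u^+-u^-\leq(1+C\kappa)\kappa u$ and
  $u^+/u^-\leq1+C\kappa$. By convexity in $\sqrt u$ and by~(\ref{eq:sandwich}) with
  $\epsilon=\kappa^2$,
  \begin{align*}
    \frac{\kappa u}{\sqrt{1+\kappa}}\,\Phi_s'(u)
    &\leq\Phi_s((1+\kappa)u)-\Phi_s(u)
      \leq\Phi_{2s}(u^+)-\Phi_{2s}(u^-)+C_L\delta Ks\kappa^{-2}\\
    &\leq(u^+-u^-)\sqrt{u^+/u^-}\;\Phi_{2s}'(u^+)+C_L\delta Ks\kappa^{-2}\;.
  \end{align*}
  Moreover $v(u)/u_{2s}=1+(u-u_s)/u_{2s}$ lies in $[1,u/u_s]$. We have thus found a
  constant $C_0$, independent of $L$, such that
  \begin{equation}
    \label{eq:recursion}
    \Phi_s'(u)\leq(1+C_0\kappa)\,\Phi_{2s}'(u^+)+C_L\delta Ks^{\alpha-1}\kappa^{-3}\;,
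    \qquad1\leq\frac{u^+}{u_{2s}}\leq(1+C_0\kappa)\frac{u}{u_s}\;.
  \end{equation}

  Choose $\kappa_s=c(s/s_*)^{(\alpha-1)/4}$, with $c\leq1/2$ so small that
  $\prod_{s\leq s_*}(1+C_0\kappa_s)\leq2$. Start at any $s\leq s_*$ with $u=Lu_s$,
  and iterate~(\ref{eq:recursion}) up to $s_*$. The ratio $u/u_s$ stays in $[1,2L]$,
  so the iteration is legitimate. The error terms add up to at most
  $$
  C_L\delta K\sum_{s\leq s_*}s^{\alpha-1}(s_*/s)^{3(\alpha-1)/4}\leq C_L\Gamma\;.
  $$
  Hence $\Phi_s'(Lu_s)\leq2\Phi_{s_*}'(u^*)+C_L\Gamma$ for some $u^*\geq u_{s_*}$.
  By Lemma~\ref{lem:bernstein}, $\Phi_{s_*}$ is a Lipschitz function of $\sqrt u$
  with constant $C\delta\sqrt{nK}$. In view of~(\ref{eq:Gamma}),
  $\Phi_{s_*}'(u^*)\leq C\delta\sqrt{nK}\,s_*^{\alpha/2-1}\leq C\Gamma$. Finally, by
  convexity in $\sqrt u$,
  $$
  \Phi_s(Lu_s)-\Phi_s(0)\leq2Lu_s\Phi_s'(Lu_s)\leq C_L\Gamma s^{2-\alpha}\;.\qedhere
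  $$
\end{proof}

\subsection{Proof of Theorem~\ref{theo:linear}}
\label{sec:proof-linear}

\emph{Proof of~(\ref{eq:linear-mean}).} We keep the notation and the weaker
assumption of Section~\ref{sec:small-values}. Let $Y=\pm(\xi-\zeta)$. Since
$\cf(\zeta+Y)+\cf(\zeta-Y)\geq2\cf(\zeta)$, it suffices to prove that
$\cf(\zeta+Y)\leq\cf(\zeta)+C\Gamma$ for both signs.

Let $A_1=E_1$, $A_s=E_s\setminus E_{s/2}$ for $2\leq s\leq s_*$, and
$A_\infty=E_{s_*}^c$. For each of these indices define
$$
Y_s=Y\1{A_s}-p_1^{-1}\esp[Y\1{A_s}]\,\1{E_1}\;.
$$
These variables are centered, they add up to $Y$, and $Y_s$ vanishes outside $E_s$
for $s\leq s_*$. By H\"older's inequality with exponent $\alpha$, and since
$\pr(A_s)\leq Cs^{-\alpha}$, there is $\lambda_0>0$ such that
\begin{equation}
  \label{eq:Ys}
  \esp[Y_s^2\rme^{\lambda_0|Y_s|}]\leq C/s\quad(s\leq s_*)\;,\qquad
  \esp[Y_\infty^2\rme^{\lambda_0|Y_\infty|}]\leq C/s_*\;.
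\end{equation}

Let $\theta_s=cs^{-(3-\alpha)/2}$, with $c$ such that $\sum_s\theta_s\leq1$. The
variable $U_s=\zeta+Y_s/\theta_s$ is $s$-local. The function
$x\mapsto x^2\rme^{\lambda|x|}$ is convex and $1/\theta_s\leq Cs$. So, for
$\lambda\leq c/s$ with $c$ small, (\ref{eq:Ys}) gives
$$
\esp[\bar U_s^2\rme^{\lambda|\bar U_s|}]
\leq2\esp\big[(\zeta-m_s)^2\rme^{2\lambda|\zeta-m_s|}\1{E_s}\big]
+2\theta_s^{-2}\esp\big[Y_s^2\rme^{2\lambda|Y_s|/\theta_s}\big]\leq Cs^{2-\alpha}\;.
$$
Fix $L$ such that the last bound is at most $Lu_s/2$ for all $s$. For
$V=\zeta_{s,Lu_s}$ and $\lambda=c/s$, with a smaller $c$ if necessary, we have
$\esp[\bar V^2(1-\lambda|\bar V|)]\geq Lu_s/2$. Lemma~\ref{lem:lindeberg} and
Proposition~\ref{prop:small} yield
$$
\cf(U_s)\leq\Phi_s(Lu_s)+C\delta Ks\leq\cf(\zeta)+C\Gamma s^{2-\alpha}\;.
$$
Now $\zeta+Y-Y_\infty=\sum_s\theta_sU_s+(1-\sum_s\theta_s)\zeta$. By convexity,
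$$
\cf(\zeta+Y)\leq\cf(\zeta)+C\Gamma\sum_s\theta_ss^{2-\alpha}
+\esp\max_t\Big|\sum_ia_{ti}Y_{\infty,i}\Big|\;,
$$
where the $Y_{\infty,i}$ are i.i.d.\ copies of $Y_\infty$. The series is bounded,
since $\theta_ss^{2-\alpha}=cs^{(1-\alpha)/2}$. By~(\ref{eq:Ys}),
Lemma~\ref{lem:bernstein} and~(\ref{eq:Gamma}), the last term is at most
$C\delta\sqrt{nK/s_*}+C\delta K\leq C\Gamma$. This proves~(\ref{eq:linear-mean}).

\medskip\noindent\emph{Proof of~(\ref{eq:linear-rho}).} Append to the matrix the
opposites of its rows, so that only the events $\{M_y\leq0\}$ need be considered. We
may assume that $\log(4d+2)\leq n$, the bound being trivial otherwise. Appending
also a null row, (\ref{eq:linear-mean}) shows that the functions
$\pi_S(x)=\esp[(M_y(S)-x)_+]$ and $\pi_Z(x)=\esp[(M_y(Z)-x)_+]$ differ by at most
$\epsilon=C(\log2d)^{1/\alpha}n^{1-2/\alpha}$. Up to a constant factor, the vector
$Z$ satisfies the assumption of
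Theorem~\ref{theo:density}~\ref{item:density-general}, with $\nu$ carried by the
columns of the matrix and their opposites. So $D\leq C(\log2d)^{1/\alpha}$. For
$h>0$,
$$
\pr(M_y(S)>0)\leq\frac{\pi_S(-h)-\pi_S(0)}{h}
\leq\pr(M_y(Z)>-h)+\frac{2\epsilon}{h}\leq\pr(M_y(Z)>0)+Dh+\frac{2\epsilon}{h}\;.
$$
The interval $[0,h]$ gives the matching lower bound. The choice
$h=\sqrt{\epsilon/D}$ proves~(\ref{eq:linear-rho}).

\medskip\noindent\emph{Optimality of~(\ref{eq:linear-mean}).} Take $\xi=\zeta+G$.
Let $k=\lfloor\log_2d\rfloor\geq1$, $m=\lceil n/k\rceil$ and $N=km$, so that
$n\leq N\leq3n$. Split the columns into $k$ blocks of length $m$. Index the rows by
$t\in\{-1,1\}^k$ and set $a_{ti}=N^{-1/\alpha}t_\ell$ for $i$ in block $\ell$. With
$v=m^{1-2/\alpha}\leq1$,
$$
\esp[\max S]-\esp[\max Z]=k^{1-1/\alpha}\big(\esp|\zeta+\sqrt v\,G|-\esp|\zeta|\big)
=k^{1-1/\alpha}\,\esp\big[(\sqrt v\,|G|-|\zeta|)_+\big]\;.
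$$
The density of $\zeta$ is positive and continuous. The last expression is therefore
at least $ck^{1-1/\alpha}v\geq ck^{1/\alpha}n^{1-2/\alpha}$.

\medskip\noindent\emph{Optimality of the threshold.} Let $\zeta$ be totally skewed
to the right and $\xi=\zeta+G$. Let the rows have disjoint supports, each with $n$
entries equal to $-n^{-1/\alpha}$. The coordinates of $Z$ are then i.i.d.\ copies of
$-\zeta$, and those of $S$ are i.i.d.\ copies of $-\zeta+\sqrt v\,G$, with
$v=n^{1-2/\alpha}$. With $p=\alpha/(\alpha-1)$, it is known that
$\pr(-\zeta>x)\sim c_1x^{-p/2}\rme^{-c_2x^p}$ as $x\to\infty$
\citep[Section~1.2]{samorodnitsky:taqqu:1994}. Define $x_d$ by
$\pr(-\zeta>x_d)=1/d$ and put $h_d=c_2px_d^{p-1}$, which is equivalent to
$c(\log d)^{1/\alpha}$. Then
$$
d\,\pr(-\zeta>x_d+z/h_d)\to\rme^{-z}\;,\qquad d\to\infty\;,
$$
locally uniformly in $z$. In particular $h_d(\max Z-x_d)$ has a Gumbel limit, so
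Theorem~\ref{theo:density}~\ref{item:density-general} is sharp.

Suppose that $(\log d)/n^{1-\alpha/2}$ does not tend to $0$. Passing to a
subsequence, and using fewer distinct rows if necessary, we may assume that it has a
finite positive limit. Then $\sqrt v\,h_d\to\varsigma\in(0,\infty)$. By Fatou's
lemma, $\liminf d\,\pr(-\zeta+\sqrt v\,G>x_d)\geq\rme^{\varsigma^2/2}$. Hence
$$
\limsup\pr(\max S\leq x_d)\leq\exp(-\rme^{\varsigma^2/2})<\rme^{-1}=\lim\pr(\max Z\leq x_d)\;,
$$
and $\rho(S,Z)$ does not tend to $0$. \qed

\section{Applications}
\label{sec:applis}

The condition on the small jumps has been replaced by~\ref{item:K}, which concerns
only the set of possible paths and follows from standard entropy bounds. We
illustrate this on two of the models of \citet{roueff:soulier:2015}, and then give a
statistical consequence. In this section $a_n=n^{1/\alpha}$.

\subsection{Processes with c\`adl\`ag paths}

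For $p\geq2$, let $\cw_p$ be the set of c\`adl\`ag functions $w$ on $[0,1]$ such that
$\sup|w|\leq1$ and $\sum_j|w(t_j)-w(t_{j-1})|^p\leq1$ for every partition.

\begin{proposition}
  Let $X=RW$ with $W\in\cw_p$, and let $\nu$ be a probability measure on $\cw_p$
  such that~(\ref{eq:second-order}) holds. Let $T$ be a countable subset of $[0,1]$
  on which~\ref{item:b} holds. Then $\rho(S_n,Z)\leq Cn^{1/\gamma-1/\alpha}$, where
  $C$ depends only on $\alpha,\beta,b,B,p$.
\end{proposition}

\begin{proof}
  Let $w_1,\dots,w_m\in\cw_p$. Let $v(t)$ be the average over $i$ of the supremum of
  $\sum_j|w_i(t_j)-w_i(t_{j-1})|^p$ over the partitions of $[0,t]$. The function $v$
  is nondecreasing with values in $[0,1]$. By superadditivity,
  $$
  \Big(\frac1m\sum_{i=1}^m|w_i(t)-w_i(s)|^2\Big)^{1/2}\leq|v(t)-v(s)|^{1/p}\;.
  $$
  So $T$ is covered by $1+\epsilon^{-p}$ balls of radius $\epsilon$ for the distance
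  on the left. Dudley's entropy bound
  \citep[Corollary~2.2.8]{vandervaart:wellner:1996} gives~\ref{item:K} with $K=Cp$.
  Apply Theorem~\ref{theo:optimal}.
\end{proof}

For a Pareto process, that is, when $R$ is a standard Pareto variable independent of
$W$ and $\nu$ is the law of $W$, the left-hand side of~(\ref{eq:second-order})
vanishes. The rate is then $n^{1/2-1/\alpha}$, and no moment condition on the
increments of $W$ has to be checked.

\subsection{Renewal reward process}

Let $(R_i,U_i)$ be i.i.d.\ copies of $(R,U)$, where $R_i>0$ is the length of the
$i$-th cycle and the reward $U_i$ takes its values in a measurable space $E$. The
steady state law of the reward is $F_0(A)=\esp[R\1{A}(U)]/\esp[R]$. Over the first
$n$ cycles, the normalized occupation measure is
$$
S_n(A)=n^{-1/\alpha}\sum_{i=1}^nR_i\{\1{A}(U_i)-F_0(A)\}\;.
$$
Let $G^*$ be a probability measure on $E$. Let $\mathcal M$ be the centered, totally
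skewed stable random measure on $E$ whose jumps have mean measure
$\alpha r^{-\alpha-1}\rmd r\,G^*(\rmd u)$. Set
$Z(A)=\mathcal M(A)-F_0(A)\mathcal M(E)$.

\begin{proposition}
  Assume that, for some $\beta>2$ and all $x\geq1$, the law of $(R,U)$ differs from
  $\alpha r^{-\alpha-1}\rmd r\,G^*(\rmd u)$ by at most $Bx^{-\beta}$ in total
  variation on $(x,\infty)\times E$. Let $T$ be a countable class of measurable sets
  with Vapnik--Chervonenkis dimension at most $V$, $V\geq1$, such that
  $G^*(A)\{1-G^*(A)\}\geq b$ for all $A\in T$. Then
  $\rho(S_n,Z)\leq CV^{1/\alpha}n^{1/2-1/\alpha}$, where $C$ depends only on
  $\alpha,\beta,b,B$.
\end{proposition}

\begin{proof}
  Take $W(A)=\1{A}(U)-F_0(A)$ and let $\nu$ be the corresponding image of $G^*$.
  Then $\esp[RW]=0$, and~(\ref{eq:second-order}) and~\ref{item:b} hold. By
  \citet[Theorem~2.6.4 and Corollary~2.2.8]{vandervaart:wellner:1996},
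  \ref{item:K} holds with $K=CV$. Apply Theorem~\ref{theo:optimal}.
\end{proof}

\citet{roueff:soulier:2015} obtained the weak limit of the empirical process indexed
by half-lines. Here the class may change with $n$, as long as
$V=o(n^{1-\alpha/2})$. For instance, one may use half-spaces for rewards whose
dimension grows at this rate.

\subsection{Confidence bands}

The law of $Z$ is usually unknown. When $\alpha$ is known, the law of $\norm{S_n}$
can be estimated by subsampling \citep{politis:romano:1994}. Split the sample into
$n/m$ blocks of length $m$, where $m$ divides $n$, and let $\bar X_n$ be the sample
mean. Let $\hat F$ be the empirical distribution function of the $n/m$ statistics
$m^{-1/\alpha}\norm{\sum_i(X_i-\bar X_n)}$, each sum being taken over one block.

\begin{proposition}
  Under~\ref{item:K}, \ref{item:b} and~(\ref{eq:second-order}) with $\beta>2$,
  $$
  \esp\sup_x\big|\hat F(x)-\pr(\norm{S_n}\leq x)\big|
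  \leq C\Big\{K^{1/\alpha}m^{1/2-1/\alpha}+K^{1/2}(m/n)^{1-1/\alpha}\Big\}\;.
  $$
\end{proposition}

\begin{proof}
  Let $F$ be the distribution function of $\norm{Z}$. By
  Theorem~\ref{theo:density}~\ref{item:density-bounded} and monotone convergence, it
  is Lipschitz with constant $CK^{1/\alpha-1/2}$. Define $\tilde F$ like $\hat F$,
  with $\esp[X]$ in place of $\bar X_n$. The Dvoretzky--Kiefer--Wolfowitz inequality
  gives $\esp\sup|\tilde F-F|\leq C(m/n)^{1/2}+\rho(S_m,Z)$. Changing the centering
  moves each block statistic by at most $(m/n)^{1-1/\alpha}\norm{S_n}$. Hence
  $$
  \sup|\hat F-F|\leq\sup|\tilde F-F|+CK^{1/\alpha-1/2}(m/n)^{1-1/\alpha}\norm{S_n}\;.
  $$
  Since $\mu_n((r,\infty)\times\cw)\leq(1+B)r^{-\alpha}$, Lemma~\ref{lem:maximal}
  gives $\esp\norm{S_n}\leq CK^{1-1/\alpha}$. It remains to apply~(\ref{eq:rate}) to
  $S_m$ and $S_n$.
\end{proof}

A quantile of $\hat F$ thus gives an asymptotically exact simultaneous confidence
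band for $\esp[X]$, even though the variance is infinite and $\log d$ may grow like
a power of $n$.

\appendix
\section{Two maximal inequalities}

\begin{lemma}
  \label{lem:maximal}
  Assume~\ref{item:K} and let $H$ be defined by~(\ref{eq:H}). If $(R_i,W_i)$,
  $i\leq m$, are independent with $R_i$ integrable, and their laws add up to $\mu$ on
  $(0,\infty)\times\cw$, then
  $\esp\norm{\sum_i\{R_iW_i-\esp[R_iW_i]\}}\leq2H(\mu)$. Likewise,
  $\esp\norm{Z_\mu}\leq2H(\mu)$ whenever $\int\min(r,r^2)\,\rmd\mu<\infty$.
\end{lemma}

\begin{proof}
  We may assume that $T$ is finite. Let $N_r$ be the number of indices such that
  $R_i>r$. Write
  $\sum_i\sigma_iR_iW_i=\int_0^\infty\sum_i\sigma_i\1{\{R_i>r\}}W_i\,\rmd r$.
  Conditionally on the $(R_i,W_i)$, the norm of the integrand has expectation at
  most $\omega(N_r)$. By Jensen's inequality,
  $\esp\norm{\sum_i\sigma_iR_iW_i}\leq H(\mu)$, and symmetrization gives the first
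  claim.

  If $\mu$ is finite, the difference of two independent copies of $Z_\mu$ is a sum
  with independent symmetric signs over a Poisson process with mean measure $2\mu$.
  The same argument gives $\esp\norm{Z_\mu}\leq H(2\mu)\leq2H(\mu)$. In general,
  restrict $\mu$ to $r>\epsilon$ and use Fatou's lemma.
\end{proof}

\begin{lemma}
  \label{lem:bernstein}
  Let $V_1,\dots,V_d$ satisfy $\log\esp[\rme^{\lambda V_j}]\leq v\lambda^2$ for
  $|\lambda|\leq\lambda_1$, where $0<\lambda_1\leq\infty$. Then
  $\esp\max_j|V_j|\leq2\sqrt{v\log2d}+\lambda_1^{-1}\log2d$.
\end{lemma}

\begin{proof}
  By Jensen's inequality, $\lambda\,\esp\max_j|V_j|\leq\log2d+v\lambda^2$ for
  $0<\lambda\leq\lambda_1$. Take $\lambda=\min\{\lambda_1,\sqrt{v^{-1}\log2d}\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Byczkowski and Samotij(1986)]{byczkowski:samotij:1986}
T.~Byczkowski and K.~Samotij.
Absolute continuity of stable seminorms.
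\emph{Ann. Probab.}, 14:299--312, 1986.

\bibitem[Chatterjee(2005)]{chatterjee:2005}
S.~Chatterjee.
A simple invariance theorem.
arXiv:math/0508213, 2005.

\bibitem[Chen et~al.(2019)]{chen:nourdin:xu:yang:2019}
P.~Chen, I.~Nourdin, L.~Xu and X.~Yang.
Multivariate stable approximation in Wasserstein distance by Stein's method.
arXiv:1911.12917, 2019.

\bibitem[Chernozhukov et~al.(2013)]{cck:2013}
V.~Chernozhukov, D.~Chetverikov and K.~Kato.
Gaussian approximations and multiplier bootstrap for maxima of sums of
high-dimensional random vectors.
\emph{Ann. Statist.}, 41:2786--2819, 2013.

\bibitem[Chernozhukov et~al.(2017)]{cck:2017}
V.~Chernozhukov, D.~Chetverikov and K.~Kato.
Central limit theorems and bootstrap in high dimensions.
\emph{Ann. Probab.}, 45:2309--2352, 2017.

\bibitem[Chernozhukov et~al.(2026)]{cckk:2026}
V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike.
Sharp high-dimensional Gaussian approximations over rectangles without covariance
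restrictions.
arXiv:2611.21474, 2026.

\bibitem[Davydov et~al.(1998)]{davydov:lifshits:smorodina:1998}
Yu.~A. Davydov, M.~A. Lifshits and N.~V. Smorodina.
\emph{Local Properties of Distributions of Stochastic Functionals}.
American Mathematical Society, 1998.

\bibitem[Harsha et~al.(2012)]{harsha:klivans:meka:2012}
P.~Harsha, A.~Klivans and R.~Meka.
An invariance principle for polytopes.
\emph{J. ACM}, 59(6), 2012.

\bibitem[Hill(2026)]{hill:2026}
J.~B. Hill.
Heterogeneous Fr\'echet approximations and wild bootstrap for sums of high
dimensional physical dependent heavy tailed random variables.
arXiv:2612.03987, 2026.

\bibitem[Kuske and Keller(2000)]{kuske:keller:2000}
R.~Kuske and J.~B. Keller.
Rate of convergence to a stable law.
\emph{SIAM J. Appl. Math.}, 61:1308--1323, 2000.

\bibitem[Last and Penrose(2018)]{last:penrose:2018}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
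Cambridge University Press, 2018.

\bibitem[Ledoux and Talagrand(1991)]{ledoux:talagrand:1991}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem[Li et~al.(2023)]{li:xu:yang:2023}
X.~Li, L.~Xu and H.~Yang.
Stable central limit theorem in total variation distance.
arXiv:2312.04001, 2023.

\bibitem[Lifshits(1987)]{lifshits:1987}
M.~A. Lifshits.
Distribution density of the norm of a stable vector.
\emph{Zap. Nauchn. Sem. LOMI}, 158:105--114, 1987.

\bibitem[Lopes and Masini(2026)]{lopes:masini:2026}
M.~E. Lopes and R.~Masini.
High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with
general covariance.
arXiv:2611.17923, 2026.

\bibitem[Nazarov(2003)]{nazarov:2003}
F.~Nazarov.
On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian
measure.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807,
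pages 169--187. Springer, 2003.

\bibitem[Paulauskas(2009)]{paulauskas:2009}
V.~Paulauskas.
On small balls problem for stable measures in a Hilbert space.
arXiv:0905.1658, 2009.

\bibitem[Politis and Romano(1994)]{politis:romano:1994}
D.~N. Politis and J.~P. Romano.
Large sample confidence regions based on subsamples under minimal assumptions.
\emph{Ann. Statist.}, 22:2031--2050, 1994.

\bibitem[Roueff and Soulier(2015)]{roueff:soulier:2015}
F.~Roueff and P.~Soulier.
Convergence to stable laws in the space $D$.
\emph{J. Appl. Probab.}, 52:1--17, 2015. arXiv:1211.4817.

\bibitem[Samorodnitsky and Taqqu(1994)]{samorodnitsky:taqqu:1994}
G.~Samorodnitsky and M.~S. Taqqu.
\emph{Stable Non-Gaussian Random Processes}.
Chapman \& Hall, 1994.

\bibitem[van~der Vaart and Wellner(1996)]{vandervaart:wellner:1996}
A.~W. van~der Vaart and J.~A. Wellner.
\emph{Weak Convergence and Empirical Processes}.
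Springer, 1996.

\end{thebibliography}

\end{document}
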